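\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gc}{\mathfrak{g}_{\mathbb{C}}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{On the generic controllability of a quantum transistor\\ without non-resonance conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\'ehats, Privat and Sigalotti proved that an electron confined in a planar device is approximately controllable by the gate voltage, for a generic shape of the device and a generic voltage profile along the gate. We give a short proof which uses no non-resonance condition and no earlier controllability criterion. It shows more: on every device with simple Dirichlet spectrum, the profiles for which controllability fails lie in a countable union of closed hyperplanes. Partial gates are covered by the same argument.
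\end{abstract}

\section{Introduction and main results}

In a transistor of nanometric size, the electrons of the channel are described by a wave function, on which one acts through the voltage of a single electrode, the gate. M\'ehats, Privat and Sigalotti \cite{MPS} modeled this situation by a Schr\"odinger equation on a planar domain, with a harmonic potential determined by the gate voltage. They proved that the model is generically approximately controllable. The purpose of this paper is to give a simpler proof of their two main theorems.

Bilinear Schr\"odinger equations have been controlled by local inversion \cite{Beauchard}, by Lyapunov functions \cite{Nersesyan} and by Lie-algebraic methods on Galerkin approximations \cite{BCCS,CMSB}. The criteria of \cite{BCCS,CMSB,Nersesyan} require certain spectral gaps to be non-resonant, and genericity is usually obtained by perturbing the spectrum until they are \cite{MS,PS}. The proof in \cite{MPS}, the only one we know of for this model, follows that pattern and rests on the criterion of \cite{BCCS}. The resonances of the rectangle are removed by explicit integrals and a transcendence argument, and those of a deformed domain by Hadamard's formula and a theorem of \cite{PS}. A chain of nonzero couplings is found by a further computation, and these properties are propagated along analytic paths of domains and profiles.

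Here the resonances are left in place, and two observations take over. First, a resonance which the dynamics cannot resolve forces a linear relation with algebraic coefficients between the corresponding couplings. There are only countably many such relations, and it follows that \emph{one generic profile generates the same dynamics as all profiles together}. Second, by Runge approximation, the potentials of all profiles are \emph{dense for convergence in measure}, which is all that is needed to approximate their exponentials. No eigenfunction is computed, and analytic perturbation theory serves only to recall that domains with simple spectrum are dense.

Several ingredients are known. The strongly closed dynamical group and its Lie algebra are used as in Keyl \cite{Keyl}. Root decompositions were applied to finite-level quantum control by Altafini \cite{Altafini}. The second differences in Lemma~\ref{l:string} come from the classical theory of $\mathfrak{sl}_2$, and were used for equally spaced levels by Fu, Schirmer and Solomon \cite[Theorems 3 and 4]{FSS}. The duality proof of Runge's theorem goes back to Lax \cite{Lax} and Malgrange \cite{Malgrange}. Generic simplicity of the spectrum is due to Micheletti \cite{Micheletti} and Uhlenbeck \cite{Uhlenbeck}, and we prove the version we need by the method of \cite{HJ,PS}. A different passage from several inputs to one, based on eigenvalue intersections, is given in \cite{Liang}.

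\subsection{The model}

Fix $L>0$ and $\delta>0$, and let $\Omega=(0,\pi)\times(0,L)$. The upper side of $\Omega$ is the gate, and its vertical sides are the source and the drain. A deformed device is the image $D=Q(\Omega)$ under an orientation-preserving $\mathcal C^1$-diffeomorphism $Q$ of $\R^2$. We denote by $\Gamma$ the image of the gate, and by $\Sigma$ the image of the union of gate, source and drain.

A \emph{profile} is an element $\chi$ of the Banach space $\mathcal C^1_0(\Gamma)$ of real $\mathcal C^1$ functions vanishing at the endpoints of $\Gamma$. Its potential $V^\chi$ is harmonic in $D$, equals $\chi$ on $\Gamma$ and $0$ on $\Sigma\setminus\Gamma$, and satisfies the homogeneous Neumann condition on $\partial D\setminus\Sigma$. Precisely, $V^\chi$ is the element of $H^1(D)$ with these values on $\Sigma$ such that
\begin{equation}\label{e:V}
\int_D\nabla V^\chi\cdot\nabla v=0\qquad\text{for all } v\in H^1_\Sigma(D)=\{v\in H^1(D): v|_\Sigma=0\}.
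\end{equation}
It is given by the Lax--Milgram lemma, the boundary data being lifted by extending $\chi\circ Q$ constantly along vertical segments. The map $\chi\mapsto V^\chi$ is linear, and the test functions $(\pm V^\chi-\|\chi\|_\infty)_+$ show that $\|V^\chi\|_\infty\le\|\chi\|_\infty$. With $H$ the Dirichlet realization of $-\Delta$ on $L^2(D)$, the control system is
\begin{equation}\label{e:S}
i\partial_t\psi=(H+u(t)V^\chi)\psi,\qquad u(t)\in[0,\delta].
\end{equation}

\subsection{Controllability by the gate voltage}

\begin{definition}
System \eqref{e:S} is \emph{approximately controllable} if, given unit vectors $\psi_0,\psi_1\in L^2(D)$ and $\varepsilon>0$, some control $u\in L^\infty([0,T],[0,\delta])$, $T>0$, steers $\psi_0$ to within distance $\varepsilon$ of $\psi_1$.
\end{definition}

As in \cite{MPS}, let $\mathcal P$ be the metric space of all triples $(D,\Gamma,\chi)$. In this space, $(D_n,\Gamma_n,\chi_n)\to(D,\Gamma,\chi)$ means that there are diffeomorphisms $R_n$ tending to $\Id$ in $\mathcal C^1$ such that
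\begin{equation}\label{e:conv}
R_n(D)=D_n,\qquad R_n(\Gamma)=\Gamma_n,\qquad \chi_n\circ R_n\to\chi\ \text{ in }\mathcal C^1(\Gamma).
\end{equation}
Since $\mathcal C^1$-diffeomorphisms preserve corners, $R_n$ also maps $\Sigma$ onto $\Sigma_n$. A property is \emph{generic} if it holds on a countable intersection of dense open sets. The main theorems of \cite{MPS} are the following.

\begin{theorem}\label{t:rect}
If $L^2\notin\pi^2\mathbb Q$ and $Q=\Id$, then \eqref{e:S} is approximately controllable for generic $\chi\in\mathcal C^1_0(\Gamma)$.
\end{theorem}

\begin{theorem}\label{t:shape}
System \eqref{e:S} is approximately controllable for generic $(D,\Gamma,\chi)\in\mathcal P$.
\end{theorem}

We deduce both from one statement about a fixed shape.

\begin{theorem}\label{t:main}
Assume that all eigenvalues of $H$ are simple. Then, for every $\chi$ outside a countable union of closed hyperplanes of $\mathcal C^1_0(\Gamma)$, system \eqref{e:S} is approximately controllable by piecewise constant controls with values in $\{0,\delta\}$.
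\end{theorem}

Theorems~\ref{t:main} and \ref{t:rect} are proved in Sections~\ref{s:general}--\ref{s:main}, and Theorem~\ref{t:shape} in Section~\ref{s:shape}. Section~\ref{s:gen} deals with partial gates.

\section{Proof of the genericity results}

Until Section~\ref{s:shape}, we assume that $H$ has simple eigenvalues $\lambda_1<\lambda_2<\cdots$. We fix an orthonormal basis $(\phi_j)$ of real eigenfunctions and write $B_{jk}=\langle\phi_j,B\phi_k\rangle$ for a bounded operator $B$. Bounded functions are identified with multiplication operators.

\subsection{General facts on bilinear systems with simple spectrum}\label{s:general}

Fix a profile $\chi$. The propagators of piecewise constant controls with values in $\{0,\delta\}$ are the finite products of the operators $e^{-itH}$ and $e^{-it(H+\delta V^\chi)}$, $t>0$. Let $G$ be their closure in the unitary group, for the strong topology. It suffices to prove that the $G$-orbit of every unit vector is dense in the unit sphere. Set
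\[
\g=\{B\text{ bounded and self-adjoint}: e^{isB}\in G\text{ for all }s\in\R\},\qquad \gc=\g+i\g .
\]

\begin{lemma}\label{l:group}
The set $G$ is a group and $V^\chi\in\g$. The set $\g$ is a real vector space, stable under conjugation by $G$ and under strong limits of bounded sequences, and $\gc$ is a Lie algebra.
\end{lemma}

\begin{proof}
Let $A$ be $H$ or $H+\delta V^\chi$. It has an orthonormal eigenbasis, so Dirichlet's simultaneous approximation theorem gives times $t_n\to+\infty$ with $e^{-it_nA}\to\Id$ strongly. Hence $e^{itA}=\lim e^{-i(t_n-t)A}\in G$ for every real $t$, and $G$ is a group. By Trotter's formula for an essentially self-adjoint sum \cite[Theorem VIII.31]{RS},
\[
\big(e^{is(H+\delta V^\chi)/n}e^{-isH/n}\big)^n\to e^{is\delta V^\chi}\quad\text{strongly},
\]
so $V^\chi\in\g$. If $B,B'\in\g$, the Lie product and commutator formulas for bounded operators give $B+B'\in\g$ and $i[B,B']\in\g$. Stability under conjugation is clear, and stability under bounded strong limits follows from the exponential series.
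\end{proof}

Let $\T$ be the set of elements $\tau=\operatorname{diag}(\tau_j)$ of $G$ which are diagonal in the basis $(\phi_j)$. It is a closed subgroup of $(S^1)^{\N}$, hence a compact metrizable abelian group. Declare that
\begin{equation}\label{e:equiv}
(j,k)\sim(l,m)\quad\text{if}\quad \tau_j\overline{\tau_k}=\tau_l\overline{\tau_m}\ \text{ for all }\tau\in\T .
\end{equation}
Since $e^{itH}\in\T$ for all $t$, equivalent pairs satisfy $\lambda_k-\lambda_j=\lambda_m-\lambda_l$. In particular the pairs $(j,j)$ form one class, and we call the other classes \emph{off-diagonal}. For a class $\alpha$, let $B_\alpha$ be the matrix obtained from $B$ by keeping the entries indexed by $\alpha$ and setting the others to zero.

\begin{lemma}\label{l:split}
Let $B$ be bounded and self-adjoint. Then each $B_\alpha$ is bounded, and $B\in\g$ if and only if $B_\alpha\in\gc$ for every class $\alpha$.
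\end{lemma}

\begin{proof}
For $\rho\in\mathcal C(\T)$, consider the strong integral
\[
B[\rho]=\int_{\T}\rho(\tau)\,\tau B\tau^{-1}\,d\tau
\]
for the normalized Haar measure, so that $\|B[\rho]\|\le\|\rho\|_\infty\|B\|$. By orthogonality of characters, $B[\rho]=B_\alpha$ if $\rho(\tau)=\overline{\tau_j}\tau_k$ with $(j,k)\in\alpha$, and $B[\rho]=0$ if $\rho$ is any other character.

If $B\in\g$, Riemann sums and Lemma~\ref{l:group} show that $B[\rho]\in\g$ for real $\rho$. Hence $B[\rho]\in\gc$ for all $\rho$, and $B_\alpha\in\gc$. Conversely, if all the $B_\alpha$ belong to $\gc$, then so do all the $B[\rho]$, because the characters span a dense subspace of $\mathcal C(\T)$. Take $\rho\ge0$ of integral one, with support shrinking to the identity. Then $B[\rho]\in\g$ stays bounded and tends strongly to $B$, so $B\in\g$.
\end{proof}

The next lemma says that, within a class, the couplings are rigid.

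\begin{lemma}\label{l:string}
Let $\alpha$ be an off-diagonal class. There are positive integers $\kappa_{jk}$, $(j,k)\in\alpha$, such that for every $B\in\g$ the ratio $|B_{jk}|^2/\kappa_{jk}$ is the same for all $(j,k)\in\alpha$.
\end{lemma}

\begin{proof}
After transposition, we may assume that $j<k$ for all $(j,k)\in\alpha$. View these pairs as edges $j\to k$. They all have the same gap $\lambda_k-\lambda_j$ and the spectrum is simple, so at most one edge enters each vertex and at most one leaves it. Thus $\alpha$ is a disjoint union of finite or infinite paths $j_0\to j_1\to\cdots$.

It follows that the self-adjoint operator $C=B_\alpha^*B_\alpha-B_\alpha B_\alpha^*$ is diagonal. It belongs to $\g$ by Lemmas~\ref{l:group} and \ref{l:split}, so $e^{isC}\in\T$ for all $s$. By \eqref{e:equiv}, the difference $C_{kk}-C_{jj}$ has the same value $2c$ on all edges of $\alpha$.

Along one path, put $a_p=|B_{j_{p-1}j_p}|^2$ and $a_0=0$, and put $a_{n+1}=0$ if the path has $n<\infty$ edges. Then $C_{j_pj_p}=a_p-a_{p+1}$, so that
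\[
2a_p-a_{p-1}-a_{p+1}=2c
\]
on every edge. Hence $a_p=\beta p-cp^2$ for some $\beta$. On a path with $n$ edges, this gives $a_p=c\,p(n+1-p)$, and we set $\kappa_{j_{p-1}j_p}=p(n+1-p)$. On an infinite path, the bound $a_p\le\|B\|^2$ forces $\beta=c=0$, and we set $\kappa_{j_{p-1}j_p}=1$. In both cases the ratio equals $c$.
\end{proof}

\subsection{Preliminary steps: one profile generates all potentials}\label{s:prelim}

The entries $V^\eta_{jk}=\int_DV^\eta\phi_j\phi_k$ are real continuous linear functionals of $\eta\in\mathcal C^1_0(\Gamma)$. Their finite linear combinations with real algebraic coefficients form a countable set. We call $\chi$ \emph{non-degenerate} if no nonzero functional in this set vanishes at $\chi$. Thus the degenerate profiles form a countable union of closed hyperplanes. If $\chi$ is non-degenerate, \emph{every linear relation with real algebraic coefficients between entries of $V^\chi$ holds for every $V^\eta$}.

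\begin{proposition}\label{p:all}
If $\chi$ is non-degenerate, then $V^\eta\in\g$ for every $\eta\in\mathcal C^1_0(\Gamma)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:split}, we know that $V^\chi_\alpha\in\gc$ for every class $\alpha$, and we have to show that $V^\eta_\alpha\in\gc$.

Let $\alpha$ be off-diagonal and fix $(l,m)\in\alpha$. By Lemma~\ref{l:string},
\[
V^\chi_{jk}=\pm\sqrt{\kappa_{jk}/\kappa_{lm}}\;V^\chi_{lm}\qquad\text{for }(j,k)\in\alpha .
\]
These relations hold for $V^\eta$ with the same signs. Moreover $V^\eta_{lm}=0$ if $V^\chi_{lm}=0$. Hence $V^\eta_\alpha$ is a multiple of $V^\chi_\alpha$.

Let $\alpha$ be the diagonal class. Every integer linear relation between the numbers $V^\chi_{jj}$ holds between the $V^\eta_{jj}$. By Kronecker's theorem, this implies that for all $s\in\R$ and $N\in\N$ the point $(e^{isV^\eta_{jj}})_{j\le N}$ lies in the closure of the curve $t\mapsto(e^{itV^\chi_{jj}})_{j\le N}$. Therefore $e^{isV^\eta_\alpha}$ is a strong limit of operators $e^{itV^\chi_\alpha}\in G$, and $V^\eta_\alpha\in\g$.
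\end{proof}

\begin{lemma}\label{l:runge}
Every real $f\in\mathcal C_c(D)$ is the limit in measure of a sequence of potentials $V^{\eta_n}$.
\end{lemma}

\begin{proof}
Let $K\subset D$ be a finite union of disjoint closed squares, so that $D\setminus K$ is connected. We can choose $K$ so that $D\setminus K$ has small measure and $f$ is uniformly close on $K$ to a function $h$ which is constant on each square. It is therefore enough to approximate $h$ in $L^2(K)$ by potentials. So let $g\in L^2(K)$ be orthogonal to all the $V^\eta|_K$, and let us show that $g$ is orthogonal to $h$.

Define $w\in H^1_\Sigma(D)$ by
\[
\int_D\nabla w\cdot\nabla v=\int_Kgv\qquad\text{for all }v\in H^1_\Sigma(D).
\]
It is harmonic in $D\setminus K$. Let $O$ be a small disc centered at an interior point of $\Gamma$, disjoint from $K$ and from $\overline{\partial D\setminus\Gamma}$. For $\zeta\in\mathcal C^\infty_c(O)$, the restriction $\eta=\zeta|_\Gamma$ is a profile and $\zeta-V^\eta\in H^1_\Sigma(D)$. By \eqref{e:V},
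\[
\int_D\nabla w\cdot\nabla\zeta=\int_D\nabla w\cdot\nabla(\zeta-V^\eta)=\int_Kg\,(\zeta-V^\eta)=0 .
\]
The extension of $w$ by zero, which lies in $H^1(O)$, is thus harmonic in $O$. It vanishes on the nonempty open set $O\setminus\overline D$. By analyticity, $w=0$ in $O\cap D$, and then in $D\setminus K$.

Finally, take $v\in\mathcal C_c^\infty(D)$ locally constant near $K$ and equal to $h$ on $K$. Then $\nabla w\cdot\nabla v=0$ almost everywhere, so $\int_Kgh=0$.
\end{proof}

\subsection{Proof of Theorems~\ref{t:main} and \ref{t:rect}}\label{s:main}

Let $\chi$ be non-degenerate and let $f\in\mathcal C_c(D)$ be real. With $V^{\eta_n}$ as in Lemma~\ref{l:runge}, dominated convergence gives $e^{isV^{\eta_n}}\to e^{isf}$ strongly; no bound on $V^{\eta_n}$ is needed. By Proposition~\ref{p:all}, every such $f$ therefore belongs to $\g$.

Suppose that $(j,k)\sim(l,m)$ with $j\ne k$. By Lemma~\ref{l:string}, the functionals $f\mapsto\int f\phi_j\phi_k$ and $f\mapsto\int f\phi_l\phi_m$ have the same kernel. The eigenfunctions are real-analytic on the connected set $D$, so their products are not identically zero. Hence
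\begin{equation}\label{e:prod}
\phi_j\phi_k=c\,\phi_l\phi_m\qquad\text{for some }c\neq0 .
\end{equation}
We claim that $j=l$. By \eqref{e:equiv} we also have $(j,l)\sim(k,m)$. If $j\ne l$, this gives in the same way $\phi_j\phi_l=c'\phi_k\phi_m$. Multiplying by \eqref{e:prod} and cancelling $\phi_k\phi_l$, we find $\phi_j^2=cc'\phi_m^2$. By analyticity $\phi_j$ and $\phi_m$ are proportional, so $j=m$, and then $k=l$ by \eqref{e:prod}. But $(j,k)\sim(k,j)$ would give $\lambda_k-\lambda_j=\lambda_j-\lambda_k$, which is false. So $j=l$, and $k=m$ since the two gaps are equal.

Every off-diagonal class thus consists of a single pair $(j,k)$. Applying Lemma~\ref{l:split} to an $f$ with $\int f\phi_j\phi_k\ne0$, we see that $\gc$ contains the matrix unit $E_{jk}$ for all $j\ne k$. It follows that, for every $N\ge2$, $G$ contains the group $SU(N)$ acting on $\operatorname{span}(\phi_1,\dots,\phi_N)$ and fixing its orthogonal complement. This group is transitive on the unit sphere of that span, and the union of these spheres is dense in the unit sphere of $L^2(D)$. Theorem~\ref{t:main} is proved.

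If $L^2\notin\pi^2\mathbb Q$, the eigenvalues $p^2+\pi^2q^2/L^2$, $p,q\ge1$, of the rectangle are distinct. Since the complement of a closed hyperplane is open and dense, Theorem~\ref{t:rect} follows. \qed

\subsection{Proof of Theorem~\ref{t:shape}}\label{s:shape}

It remains to pass from a fixed shape to a generic one. We use two standard facts, and include their proofs because our domains have corners.

\begin{lemma}\label{l:simple}
For every $D=Q(\Omega)$ there are diffeomorphisms $R$, arbitrarily $\mathcal C^1$-close to $\Id$ and equal to $\Id$ outside a fixed compact set, such that $R(D)$ has simple Dirichlet spectrum.
\end{lemma}

\begin{proof}
Fix $\zeta\in\mathcal C_c^\infty(\R^2)$ equal to $1$ near $\overline D$. If a polynomial map $P$ is $\mathcal C^1$-close to $Q$ on a large ball, then $R=\Id+\zeta\,(P\circ Q^{-1}-\Id)$ is a diffeomorphism close to $\Id$, and $P=R\circ Q$ on $\overline\Omega$. Fix such a $P$. It suffices to approximate it by polynomial maps for which the image of $\Omega$ has simple spectrum.

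Choose $a>0$ with $a^2L^2\notin\pi^2\mathbb Q$. In the connected open set of matrices with positive determinant, choose a polynomial path $M_t$, $t\in[0,1]$, from $\operatorname{diag}(1,a)\,P'(0)^{-1}$ to the identity. The map
\[
P_t(x)=P(0)+M_t\,\frac{P(tx)-P(0)}{t}
\]
is polynomial in $(t,x)$, and it embeds $\overline\Omega$ for each $t\in[0,1]$ because $t\overline\Omega\subset\overline\Omega$. Moreover $P_1=P$, while $P_0(\Omega)$ is a rectangle with simple spectrum.

By Rellich's theorem \cite[Chapter VII, Theorem 3.9 and \S6.5]{Kato}, the Dirichlet eigenvalues of such an analytic family of domains, repeated with multiplicity, can be labeled as analytic functions of $t\in[0,1]$. They are pairwise distinct at $t=0$, hence for all but countably many $t$. Take such a $t$ close to $1$.
\end{proof}

\begin{lemma}\label{l:cont}
Assume \eqref{e:conv}, let $J_n=\det R_n'$, and define the unitary map $T_n:L^2(D_n)\to L^2(D)$ by $T_n\psi=J_n^{1/2}\,\psi\circ R_n$. Let $U_n$ and $U$ be the propagators of one piecewise constant control for $(D_n,\Gamma_n,\chi_n)$ and $(D,\Gamma,\chi)$. Then $T_nU_nT_n^{-1}\to U$ strongly.
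\end{lemma}

\begin{proof}
The function $W_n=V^{\chi_n}\circ R_n$ solves \eqref{e:V} with $A_n\nabla W_n$ in place of $\nabla V^\chi$ and with data $\chi_n\circ R_n$, where $A_n=J_n(R_n')^{-1}(R_n')^{-T}$ tends uniformly to the identity. By the Lax--Milgram lemma, $W_n\to V^\chi$ in $H^1(D)$.

Let $u\in[0,\delta]$, $\mu>\delta\sup_n\|\chi_n\|_\infty$ and $f\in L^2(D)$, and write $H_n$ for the Dirichlet Laplacian of $D_n$. Then $T_n(H_n+uV^{\chi_n}+\mu)^{-1}T_n^{-1}f=J_n^{1/2}w_n$, where $w_n\in H^1_0(D)$ solves
\[
\int_D\big(A_n\nabla w_n\cdot\nabla\bar v+J_n(uW_n+\mu)\,w_n\bar v\big)=\int_DJ_n^{1/2}f\bar v\qquad\text{for all }v\in H^1_0(D).
\]
These forms are uniformly coercive, and they converge in norm because $H^1_0(D)\subset L^4(D)$. Hence $J_n^{1/2}w_n\to(H+uV^\chi+\mu)^{-1}f$ in $L^2(D)$. Strong convergence of the resolvents implies that of the unitary groups \cite[Theorem VIII.21]{RS}, and thus that of their finite products.
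\end{proof}

We can now conclude. Let $\mathcal D\subset\mathcal C_c(\R^2,\C)$ be countable and dense in $L^2(\R^2)$. For $a,b\in\mathcal D$ and $m\ge1$, let $\mathcal O_{a,b,m}$ be the set of triples $(D,\Gamma,\chi)$ for which the propagator $U$ of some piecewise constant control satisfies
\[
\|Ua-b\|<\big|\,\|a\|-\|b\|\,\big|+\frac1m ,
\]
where $a$ and $b$ are restricted to $D$ and the norms are those of $L^2(D)$.

This set is open by Lemma~\ref{l:cont}, since $T_na\to a$ and $T_nb\to b$ in $L^2(D)$. It contains every triple with simple spectrum and non-degenerate profile, by Theorem~\ref{t:main}. Such triples are dense in $\mathcal P$: first move the domain by Lemma~\ref{l:simple}, transporting $\Gamma$ and $\chi$ by $R$, and then move the profile off countably many hyperplanes by Baire's theorem.

Finally, consider a triple lying in all the sets $\mathcal O_{a,b,m}$. Given unit vectors $\psi_0,\psi_1\in L^2(D)$ and $\varepsilon>0$, choose $a,b\in\mathcal D$ within $\varepsilon$ of them in $L^2(D)$, and $m>1/\varepsilon$. The corresponding propagator satisfies $\|U\psi_0-\psi_1\|<5\varepsilon$. The system is therefore approximately controllable on a countable intersection of dense open sets. \qed

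\section{Generalization to partial gates}\label{s:gen}

In \cite[Section 3.1]{MPS}, the gate is a compact segment inside the open upper side of $\Omega$, the rest of that side carries the Neumann condition, and the profiles range over $\mathcal C^1(\Gamma)$. The analogue of Theorem~\ref{t:shape} is obtained there by an additional limit in which the gate fills the whole side. No such step is needed here.

\begin{theorem}
Theorems~\ref{t:rect}, \ref{t:shape} and \ref{t:main} hold for a partial gate, with $\mathcal C^1(\Gamma)$ in place of $\mathcal C^1_0(\Gamma)$.
\end{theorem}

\begin{proof}
To lift the boundary data, first extend $\chi\circ Q$, by a bounded linear operator, to a $\mathcal C^1$ function on the upper side vanishing at both ends. Then $V^\chi$ is defined by \eqref{e:V}, depends linearly on $\chi$, and satisfies $\|V^\chi\|_\infty\le\|\chi\|_\infty$. The only other property of the gate used above occurs in Lemma~\ref{l:runge}: test functions supported in a small disc centered at an interior point of $\Gamma$ restrict to profiles. This remains true, and the proofs apply unchanged.
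\end{proof}

\end{document}
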